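# Varying coefficient model for functional responses: three measurements per curve can suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Functional regression is commonly divided into a dense regime, in which coefficient functions can be estimated at the rate $n^{-1/2}$, and a sparse regime, in which they cannot. For twice differentiable coefficients the boundary is placed at $M\asymp n^{1/4}$ measurements per curve. We show that this boundary is caused by measurement error and rough trajectories, and that sparse sampling alone does not produce it. For the varying coefficient model observed at random subject-specific points, we determine the minimax risk up to constants for every $n$, every $M\ge2$, every error level $\sigma\in[0,1]$ and every smoothness $H\in(0,2]$ of the individual curves. Without measurement error, three measurements per curve give the parametric rate if and only if $H>3/2$, and two never do. The parametric rate persists for $\sigma=O(n^{-1/4})$. For polynomially smaller $\sigma$, we prove that three measurements give wild bootstrap simultaneous confidence bands of width $n^{-1/2}$ and a valid global test. When $H=2$, six measurements give the rate $n^{-1/2}$ for the covariance function and its eigenfunctions. The design density is unknown and need not be smooth.

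## 1. Introduction

Imaging studies and longitudinal cohorts record a curve for each subject, and the scientific question is usually how that curve depends on covariates such as age or diagnosis. Measurements are often costly, so a basic design question is how many of them each curve needs. The answer decides whether the coefficient functions can be analyzed with root-$n$ bands and tests, or only with slower nonparametric ones.

The varying coefficient model [9] is a standard tool for such data. We study the version for functional responses of Zhu, Li and Kong [23],

$$y_{im}=\mathbf x_i^TB(s_{im})+\eta_i(s_{im})+\varepsilon_{im},\qquad i=1,\dots,n,\quad m=1,\dots,M.\tag{1.1}$$

Here $B$ is a vector of $p$ coefficient functions on $[0,1]$, the process $\eta_i$ carries the within-curve dependence, and $\varepsilon_{im}$ is a measurement error of size $\sigma$. A multivariate response is treated one component at a time. For a grid shared by all subjects and $M\to\infty$, the authors of [23] proved root-$n$ weak convergence of the local linear estimator and derived bands and tests from it. On a shared grid, $B$ is not identified between the grid points, so $M$ must grow. We consider the other standard design, in which the points $s_{im}$ are drawn independently for each subject.

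The role of $M$ has been studied extensively. For twice differentiable means and a fixed error variance, Cai and Yuan [4] found the minimax risk $n^{-1}+(nM)^{-4/5}$, with a transition at $M\asymp n^{1/4}$. Li and Hsing [13] and Zhang and Wang [22] found the same transition for local linear smoothers, and Hall, Müller and Wang [8] found it for eigenfunctions. Recent work treats the supremum norm on a shared grid [1], simultaneous inference [3], longitudinal functional data [15] and principal components [21]. Throughout this literature, bounded $M$ leads to nonparametric rates.

A second line of work asks whether within-curve dependence can be put to use. Lin and Carroll [14] showed that ordinary kernel estimating equations do best by ignoring it. Wang [20] showed that a different kernel method does gain from it. That gain is a constant factor, governed by the expected diagonal entries of the inverse within-subject covariance matrix. Our starting point is that these expectations can be infinite. When $\sigma$ is small, the few subjects whose design points fall close together carry enough information to change the rate.

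In this paper we measure this effect exactly. Our contributions are as follows.

1. We find the minimax risk in model (1.1) as a function of $n$, $M$, $\sigma$ and the smoothness $H$ of $\eta_i$. The rate of [4] is recovered when $\sigma\asymp1$. When $\sigma=0$, the number of measurements needed for the parametric rate is a power of $n$ for $H<1$, a power of $\log n$ for $1\le H<3/2$, and exactly three for $H>3/2$.
2. For $H=2$ and small $\sigma$, we estimate the covariance function and its principal components at the rate $n^{-1/2}$ from six measurements per curve.
3. For $H>3/2$ and small $\sigma$, we prove a uniform Gaussian approximation from three measurements per curve, and we validate the wild bootstrap band and global test.

To our knowledge, these are the first root-$n$ results for entire coefficient or covariance functions over smoothness classes with bounded $M$.

Reducing variance by differencing across scales is the idea behind multilevel Monte Carlo [10, 16]. There the user chooses where each curve is evaluated, whereas we have only the clusters that occur by chance. Our first estimation step is a spline fit of the kind used in [12], with different weights, and its stability is proved as in [5].

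The paper is organized as follows. Sections 2 and 3 describe the estimation and inference procedures. Section 4 states their properties and the matching lower bound. The proofs are in the Appendix. The paper is theoretical and contains no numerical study.

## 2. Estimation procedure

### 2.1. Estimating varying coefficient functions

Let $H\in(0,2]$ be the smoothness of the individual curves, defined in Section 4.1. We speak of the *triple case* if $H>1$ and $M\ge3$, and of the *pair case* otherwise. Put

$$v(a,b)=ab^{H-1}\quad\text{(triple case)},\qquad v(a,b)=a^{H\wedge1}\quad\text{(pair case)}.$$

Divide $[0,1]$ into windows of length $\Delta=1/\max(1,\lfloor M/3\rfloor)$. For $M\le5$ there is a single window. We estimate $B$ separately in each window, which we rescale to $[0,1]$.

Call subject $i$ active if at least $M\wedge3$ of its design points lie in the window. Let $u_{i1},u_{i2},u_{i3}$ be the first such points in the order of the index $m$, with $u_{i3}$ absent if $M=2$. Put $a_i=|u_{i2}-u_{i1}|$ and $b_i=|u_{i3}-u_{i1}|$. In the pair case let $\nabla_if=f(u_{i2})-f(u_{i1})$. In the triple case let

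$$\nabla_if=\mathbf 1(a_i\le b_i)\Big[f(u_{i2})-f(u_{i1})-\frac{u_{i2}-u_{i1}}{u_{i3}-u_{i1}}\{f(u_{i3})-f(u_{i1})\}\Big].$$

For a tuning parameter $\lambda\in(0,1]$, define

$$z_i(f)=\Big(f(u_{i1}),\ \frac{\nabla_if}{\lambda+\Delta^Hv(a_i,b_i)}\Big)^T\tag{2.1}$$

for active subjects, and $z_i(f)=0$ for the others. Only the values of $f$ at the design points enter, so $z_i$ also applies to responses, errors and residuals.

**Step 1.** Let $\mathcal S$ be the space of continuous piecewise linear functions on $K=\lceil n^{2/5}\rceil$ equal subintervals of $[0,1]$. Compute

$$\tilde B=\arg\min_{F\in\mathcal S^p}\sum_{i=1}^n\big|z_i(y_i-\mathbf x_i^TF)\big|^2.$$

If the minimizer is not unique, take the one of least $L^2$ norm.

**Step 2.** For a bandwidth $h=2^{-L}$, set $\hat B=P_h\tilde B$, where

$$P_hf(u)=\int_0^1\{1+12(u-\tfrac12)(r-\tfrac12)\}\,f\big((1-h)u+hr\big)\,dr.$$

This is the value at $u$ of the least squares affine fit to $f$ on $D(u,h)=[(1-h)u,(1-h)u+h]$. These intervals contain $u$, lie in $[0,1]$ and increase with $h$.

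The following count explains the weights when $M=3$ and $\sigma=0$. About $nh^3$ subjects have all three points in a given interval of length $h$. Each supplies a second difference of $B$ at that scale, perturbed by a second difference of $\eta_i$ of size $h^H$. The detail of $B$ at scale $h$ can therefore be estimated with variance $h^{2H-3}/n$. These variances are summable over dyadic scales when $H>3/2$.

### 2.2. Functional principal component analysis

Let $M=6$, and split each subject's measurements into two triples. For $r=1,2$, apply Steps 1 and 2 to the $r$th triples, with $\mathbf x_i$ replaced by $1$ and with the responses of all subjects other than $i$ set to zero. Let $\hat y_i^{(r)}$ be $n$ times the result.

Let $\hat B$ be computed from the first triples, and put $\hat\Omega_X=n^{-1}\sum_i\mathbf x_i\mathbf x_i^T$. We estimate $\Sigma_\eta(s,t)=E\eta_i(s)\eta_i(t)$ by the symmetrization $\hat\Sigma_\eta$ of

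$$n^{-1}\sum_{i=1}^n\hat y_i^{(1)}(s)\hat y_i^{(2)}(t)-\hat B(s)^T\hat\Omega_X\hat B(t).\tag{2.2}$$

Its eigenvalues and eigenfunctions estimate those of $\Sigma_\eta$.

## 3. Inference procedure

Let $M=3$, and fix a unit vector $\mathbf w\in\mathbb R^p$. We use a wild bootstrap, as in [23]. Draw independent standard normal variables $\zeta_1,\dots,\zeta_n$ and form the residuals $\hat r_{im}=y_{im}-\mathbf x_i^T\hat B(s_{im})$. Let $G^*$ be $\sqrt n$ times the estimator of Section 2.1 computed from the responses $\zeta_i\hat r_{im}$.

### 3.1. Hypothesis test

To test $H_0:\mathbf w^TB=\beta_0$ for a given function $\beta_0$, use

$$S_n=n\int_0^1\{\mathbf w^T\hat B(s)-\beta_0(s)\}^2\,ds.$$

Reject when $S_n$ exceeds the $1-\alpha$ quantile of $\|\mathbf w^TG^*\|_2^2$ given the data.

### 3.2. Simultaneous confidence bands

Let $\hat q$ be the $1-\alpha$ quantile of $\|\mathbf w^TG^*\|_\infty$ given the data. The band for $\mathbf w^TB$ is

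$$\mathbf w^T\hat B(s)\pm\hat q/\sqrt n,\qquad s\in[0,1].\tag{3.1}$$

## 4. Asymptotic properties

### 4.1. Assumptions

Write $\|\xi\|_{(q)}=(E|\xi|^q)^{1/q}$.

**(C1)** The subjects are independent and identically distributed. Within a subject, $\mathbf x_i$, $\eta_i$, the $s_{im}$ and the $\varepsilon_{im}$ are mutually independent. The covariates are bounded, and $\Omega_X=E\mathbf x_i\mathbf x_i^T$ is positive definite.

**(C2)** The points $s_{im}$ have a common density $\pi$ on $[0,1]$ that is bounded away from zero and infinity.

**(C3)** Each component of $B$ is twice continuously differentiable. It and its first two derivatives are bounded by $1$.

**(C4)** $E\varepsilon_{im}=0$ and $\|\varepsilon_{im}\|_{(2)}\le\sigma$, where $0\le\sigma\le1$.

**(C5)** The process $\eta$ is measurable and centered, with $\|\eta(s)\|_{(2)}\le1$ and $\|\eta(t)-\eta(s)\|_{(2)}\le|t-s|^{H\wedge1}$. If $H>1$, there is also a process $\dot\eta$ with

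$$\|\eta(t)-\eta(s)-(t-s)\dot\eta(s)\|_{(2)}\le|t-s|^H.$$

**(C6)** For every finite $q$, the bounds in (C4) and (C5) hold for $\|\cdot\|_{(q)}$, with the right-hand sides multiplied by a constant $C_q$.

**Remark.** Both $M$ and $\sigma$ may depend on $n$. Assumption (C3) is the smoothness condition on $B$ used in [23], and the twice differentiable sample paths assumed there give (C5) with $H=2$, after scaling. Brownian motion has $H=1/2$, and its integral has $H=3/2$. The estimator uses $H$ and the bound $\sigma$. It does not use $\pi$ or $\Sigma_\eta$.

### 4.2. Asymptotic properties of $\hat B(s)$

Fix $\pi$ and the law of $\mathbf x_i$, and let

$$\mathcal R=\inf_{\check B}\ \sup\ E\int_0^1|\check B(s)-B(s)|^2\,ds.$$

The infimum is over all estimators. The supremum is over all $B$ and all laws of $\eta$ and $\varepsilon$ satisfying (C3)–(C5).

**Theorem 1.** *Assume (C1) and (C2), and let $H\in(0,2]$. For all $n\ge3$, $M\ge2$ and $\sigma\in[0,1]$,*

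$$\mathcal R\asymp\frac1n+\rho+\Big(\frac{\sigma^2+\delta}{nM}\Big)^{4/5},\tag{4.1}$$

*where $\rho$ and $\delta$ are given below, with $\tau=\sigma M^H$.*

| Regime | $\rho$ | $\delta$ |
|---|---|---|
| $H<1/2$ | $(nM^{1+2H})^{-4/5}$ | $0$ |
| $H=1/2$ | $(nM^2\log n)^{-4/5}$ | $M^{-1}/\log(2+1/\tau)$ |
| $1/2<H<1$ | $(nM^2)^{-2/(3-H)}$ | $\sigma^{2-1/H}M^{-1}$ |
| $1\le H<3/2$; also $H\ge3/2$, $M=2$ | $(\log n)/(nM^{2H})$ | $\sigma M^{-H}$ |
| $H=3/2$, $M\ge3$ | $(\log\log n)/(nM^3)$ | $\sigma M^{-H}$ |
| $3/2<H<2$, $M\ge3$ | $0$ | $\sigma M^{-H}$ |
| $H=2$, $M\ge3$ | $0$ | $\sigma M^{-2}/\log(2+1/\tau)$ |

*Here $\delta=0$ if $\sigma=0$. The constants depend only on $H$, the bounds on $\pi$ and the law of $\mathbf x_i$.*

*The upper bound is attained by $\hat B$ with $\lambda=\sigma\vee n^{-1/4}$ and a suitable deterministic $h$, after its components are truncated to $[-1,1]$. It holds even for $\sup_sE|\hat B(s)-B(s)|^2$. The lower bound holds already for Gaussian $\eta$ and $\varepsilon$.*

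The following is read off from (4.1).

**Corollary 1.** *Let $\sigma=0$ and $n\to\infty$. Then $\mathcal R=O(1/n)$ if and only if*

| $H<1/2$ | $H=1/2$ | $1/2<H<1$ | $1\le H<3/2$ | $H=3/2$ | $H>3/2$ |
|---|---|---|---|---|---|
| $M\gtrsim n^{1/(4+8H)}$ | $M\gtrsim n^{1/8}/\sqrt{\log n}$ | $M\gtrsim n^{(1-H)/4}$ | $M\gtrsim(\log n)^{1/(2H)}$ | $M\gtrsim(\log\log n)^{1/3}$ | $M\ge3$ eventually |

*For fixed $M\ge3$, the rate $1/n$ holds if and only if $\sigma=O(n^{-1/4})$ when $3/2<H<2$, and if and only if $\sigma=O(n^{-1/4}\log n)$ when $H=2$.*

**Remarks.** (1) For $\sigma\asymp1$, (4.1) reduces to $n^{-1}+(nM)^{-4/5}$ in every row. Thus within-curve dependence does not improve the rate when the measurement error is as large as the individual curves.

(2) For fixed $M$, $1\le H<2$ and a fixed small $\sigma>0$, the risk is eventually of order $(\sigma/n)^{4/5}$. A pooled local linear smoother has variance of order $1/(nh)$ however small $\sigma$ is [22]. Using the dependence therefore multiplies the effective sample size by a factor of order $1/\sigma$. The factor is not $1/\sigma^2$, because only a fraction of order $\sigma$ of the subjects have two points within distance $\sigma$.

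(3) The theorem concerns subject-specific designs on an interval. It does not apply to a shared grid, and we do not address adaptation to unknown $H$ and $\sigma$.

### 4.3. Asymptotic properties of $\hat\Sigma_\eta(s,t)$

**Theorem 2.** *Assume (C1)–(C6) with $M=6$, $H=2$ and $\sigma\le n^{-1/4}$. Take $\lambda=n^{-1/4}$ and $L=\lfloor\log_2n^{1/4}\rfloor$. Then*

$$\iint\{\hat\Sigma_\eta(s,t)-\Sigma_\eta(s,t)\}^2\,ds\,dt=O_p(n^{-1}).$$

*Consequently, each simple positive eigenvalue of $\Sigma_\eta$ is estimated with error $O_p(n^{-1/2})$. So is its eigenfunction, in $L^2$ and up to sign.*

**Remark.** With a fixed error variance and bounded $M$, the optimal rate for twice differentiable eigenfunctions is $n^{-2/5}$ [8]. We do not claim that six is the smallest number for which Theorem 2 holds.

### 4.4. Asymptotic properties of the inference procedures

Let $\mathcal D$ be the $\sigma$-field generated by the covariates and design points. Let $d_{BL}$ be the bounded Lipschitz distance between laws on $C([0,1],\mathbb R^p)$.

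**Theorem 3.** *Assume (C1)–(C6) with $M=3$ and $H>3/2$, and let the law of $\eta$ be fixed. Let $1/4<\kappa'<\kappa\le2/7$ and $\sigma\le n^{-\kappa}$. Take $\lambda=n^{-\kappa}$ and $h\asymp n^{-\kappa'}$.*

*(i) There are $\mathcal D$-measurable centered Gaussian laws $\Gamma_n$, all in one weakly compact set, such that in probability*

$$d_{BL}\big(\mathcal L\{\sqrt n(\hat B-B)\mid\mathcal D\},\Gamma_n\big)\to0,\qquad d_{BL}\big(\mathcal L\{G^*\mid\text{data}\},\Gamma_n\big)\to0.$$

*In particular, $\|\hat B-B\|_\infty=O_p(n^{-1/2})$.*

*(ii) Suppose that $\Sigma_\eta\not\equiv0$. Then the band (3.1) has width $O_p(n^{-1/2})$, and its coverage tends to $1-\alpha$. The test based on $S_n$ has asymptotic level $\alpha$, and its power tends to one if $\sqrt n\|\mathbf w^TB-\beta_0\|_2\to\infty$.*

**Remark.** By Theorem 1, none of the thresholds $3$, $3/2$ and $1/4$ can be lowered if the rate $n^{-1/2}$ is to hold in the minimax sense.

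## Appendix

Constants $c,C>0$ may change from line to line. They never depend on $n$, $M$, $\sigma$, $\lambda$ or $L$. For $0\le j\le k$, define

$$\omega_{jk}=\frac{2^{-j-k}}{\sigma^2+M^{-2H}v(2^{-k},2^{-j})^2},\qquad\mathcal I_l(\sigma)=\sum_{0\le j\le k\le l}\omega_{jk},\qquad\Psi_\sigma(L)=\sum_{l=0}^L\frac{2^l}{\mathcal I_l(\sigma)},$$

and

$$r(\sigma)=\frac1n+\inf_{L\ge0}\Big\{(M2^L)^{-4}+\frac{\Psi_\sigma(L)}n\Big\}.$$

We shall prove that $\mathcal R\asymp r(\sigma)$. The first lemma evaluates this quantity.

**Lemma 1.** *(i) $r(\sigma)$ has the order of the right-hand side of (4.1).*

*(ii) $r(\sigma\vee n^{-1/4})\le Cr(\sigma)$.*

*(iii) If $M=3$, $H>3/2$ and $0\le l\le m=\log_2(1/\sigma)$, then $2^l/\mathcal I_l(\sigma)\le C2^{-(2H-3)\min(l,m-l)}$.*

*Proof.* We first show that

$$M^{2H}\Psi_\sigma(L)\asymp\psi(L)+2^L(\tau^2+\phi),\tag{A.1}$$

where in the seven rows of the table $(\psi(L),\phi)$ equals

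$$(2^L,0),\quad\Big(\frac{2^L}{L+1},\frac1{\log(2+1/\tau)}\Big),\quad(2^{(2-2H)L},\tau^{2-1/H}),\quad(L+1,\tau),$$

$$(\log(L+2),\tau),\quad(1,\tau),\quad\Big(1,\frac\tau{\log(2+1/\tau)}\Big).$$

Put $J_l=M^{-2H}\mathcal I_l$. If $\tau\ge1/2$, then $J_l\asymp\tau^{-2}$, and both sides of (A.1) have order $2^L\tau^2$. Otherwise write $\tau\asymp2^{-m}$, with $m$ a positive integer or $\infty$.

In the pair case, $J_l\asymp\sum_{k\le l}2^{-k}/(\tau^2+4^{-k(H\wedge1)})$. For $H<1/2$, $H=1/2$, $1/2<H<1$ and $H\ge1$, this has order

$$1,\qquad\min(l+1,m),\qquad\min(2^{(2H-1)l},\tau^{1/H-2}),\qquad\min(2^l,2^m),$$

respectively. Summing $2^l/J_l$ gives (A.1).

In the triple case, fix $j$. The terms $M^{-2H}\omega_{jk}$ increase geometrically in $k$ up to $k=m-j(H-1)$, and decrease geometrically afterwards. The indices $j>m/H$ contribute at most a constant times the index $\lfloor m/H\rfloor$. Hence

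$$J_l\asymp\sum_{0\le j\le l\wedge(m/H)}\min\{2^{l+j(2H-3)},\,2^{m-j(2-H)}\}.$$

For $l\ge m$ this has order $2^m$ if $H<2$, and $m2^m$ if $H=2$. For $l\le m$ there are three possibilities.

- If $H<3/2$, then $J_l\asymp2^l$.
- If $H=3/2$, then $J_l\asymp2^l\{1+\min(l,m-l)\}$.
- If $H>3/2$, the term $j=\min(l,m-l)$ gives $J_l\ge c2^{l+(2H-3)\min(l,m-l)}$.

Since $J_0\asymp1$, summation again gives (A.1). The last bound proves (iii), because $\tau\asymp\sigma$ when $M=3$.

If $f_0$ is decreasing, $f_1,f_2$ are increasing and all three are nonnegative, then $\inf(f_0+f_1+f_2)\asymp\inf(f_0+f_1)+\inf(f_0+f_2)$. We may therefore balance $(M2^L)^{-4}$ against the two terms of (A.1) separately, working up to additive terms of order $1/n$.

Since $M^{-2H}(\tau^2+\phi)=\sigma^2+\delta\le C$, the second term gives $\{(\sigma^2+\delta)/(nM)\}^{4/5}$. The first term gives $\rho$. In rows 2, 4 and 5, note that the result is $O(1/n)$ if $M>n^{1/7}$, and that otherwise the optimal $L$ has order $\log n$. This proves (i).

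As $r$ is nondecreasing, (ii) reduces to $r(n^{-1/4})\le Cr(0)$. For $H\ge1$ this follows from (i), since $\sigma^2+\delta\le2\sigma$.

For $H<1$, let $\bar L$ be the least $L\ge0$ with $M2^L\ge n^{1/4}$. Restricting the infimum to $L\le\bar L$ costs at most $1/n$. If $\bar L=0$, then $r(n^{-1/4})\le C/n$. Otherwise $(M2^k)^{-H}\ge n^{-1/4}/2$ for $k\le\bar L$, so $\mathcal I_l(n^{-1/4})\ge\mathcal I_l(0)/5$ for $l\le\bar L$. ∎

In the next two lemmas we work in one rescaled window and write $\|f\|_*^2=E|z_i(f)|^2$. A subject is active with probability at least $c$, because $2\le M\Delta<6$ and $\pi$ is bounded below. Given that it is active, its selected points are independent, with a density bounded below. In particular,

$$\|f\|_2\le C\|f\|_*,\qquad|z_i(f)|\le C\|f\|_\infty/\lambda.\tag{A.2}$$

Lemma 2 is the main step. It shows that randomly placed differences control point values. Its proof uses local affine approximation, in the spirit of Dorronsoro's description of Sobolev spaces [7].

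**Lemma 2.** *Let $f$ be continuous and $h=2^{-L}$.*

*(i) For every $u$, $|P_hf(u)|^2\le C\{1+\Psi_\lambda(L)\}\|f\|_*^2$.*

*(ii) Under the conditions of Theorem 3, there is $\gamma\in(0,1)$ such that $\Psi_\lambda(L)\le C$ and*

$$|P_hf(u)-P_hf(u')|\le C|u-u'|^{\gamma/2}\|f\|_*.$$

*Proof.* Evaluate $\omega_{jk}$ and $\mathcal I_l$ at $\lambda$. Fix $u$ and put $D_k=D(u,2^{-k})$. Let $\ell_k$ be the least squares affine fit to $f$ on $D_k$, and put $d_k=\|f-\ell_k\|_{L^2(D_k)}$.

For $k\ge4$, choose an interval $D_k'\subset[0,1]$ of length $2^{-k}$ at distance $2^{-k}$ from $D_k$. In the triple case, consider for $1\le j\le k-3$ the region

$$R_{jk}=\{u_1\in D_k',\ u_2\in D_k,\ 2^{-j-1}<|u_3-u_1|\le2^{-j}\}.$$

On $R_{jk}$ we have $2^{-k}\le a\le3\cdot2^{-k}\le b$. Thus $\nabla f=f(u_2)-\ell(u_2)$, where $\ell$ is an affine function that depends only on $(u_1,u_3)$. For each $(u_1,u_3)$, the integral of $(\nabla f)^2$ over $u_2\in D_k$ is therefore at least $d_k^2$.

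The admissible pairs $(u_1,u_3)$ have measure at least $2^{-j-k-1}$. Hence $R_{jk}$ contributes at least $c\,\omega_{jk}d_k^2$ to $\|f\|_*^2$. Each point lies in at most two of the regions, and $\omega_{j+1,k+4}\ge c\,\omega_{jk}$. It follows that

$$\|f\|_*^2\ge c\sum_{k\ge0}\ \sum_{j=0}^k\omega_{jk}\,d_{k+4}^2.\tag{A.3}$$

In the pair case, omit $u_3$ and take $\ell$ constant. The same argument gives (A.3), since then $\sum_{j\le k}\omega_{jk}\asymp\omega_{0k}$.

Put $e_l=\|\ell_l-\ell_{l-1}\|_{L^2(D_l)}$. Orthogonality on $D_l$ gives $d_{l-1}^2\ge d_l^2+e_l^2$, so $d_k^2\ge\sum_{l>k}e_l^2$. By (A.3),

$$\|f\|_*^2\ge c\sum_{l\ge0}\mathcal I_l\,e_{l+5}^2.$$

An affine function on $D_l$ is bounded there by $2^{1+l/2}$ times its $L^2(D_l)$ norm. Therefore

$$|P_hf(u)|=|\ell_L(u)|\le C\|f\|_2+2\sum_{l=5}^L2^{l/2}e_l.$$

The Cauchy–Schwarz inequality and (A.2) prove (i).

For (ii), we have $L\le(\kappa'/\kappa)\log_2(1/\lambda)+C$. By Lemma 1(iii), there is $\gamma\in(0,1)$ with $2^l/\mathcal I_l\le C2^{-\gamma l}$ for $l\le L$. This bounds $\Psi_\lambda(L)$.

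Every subinterval of length $2^{-k}$ equals $D(u,2^{-k})$ for some $u$, and $d_k$ decreases in $k$. By (A.3), for $6\le l\le L$, the $L^2$ distance from $f$ to the affine functions on any interval of length $2^{-l+2}$ is thus at most

$$C\,\mathcal I_{l-6}^{-1/2}\|f\|_*\le C2^{-(1+\gamma)l/2}\|f\|_*.$$

The function $f_l=(P_{2^{-l}}-P_{2^{-l+1}})f$ does not change when an affine function is subtracted from $f$. The kernel that represents $f_l(u)$ has $L^2$ norm at most $C2^{l/2}$. If $|u-u'|\le2^{-l}$, the kernels at $u$ and $u'$ are supported in one interval of length $2^{-l+2}$, and they differ by at most $C2^l|u-u'|^{1/2}$ in $L^2$. Hence, for all $u,u'$,

$$|f_l(u)-f_l(u')|\le C2^{-\gamma l/2}\min\{1,(2^l|u-u'|)^{1/2}\}\|f\|_*.$$

Also, $P_{2^{-5}}f$ is Hölder continuous of order $1/2$, with constant $C\|f\|_2$. Summing over $l$ proves (ii). ∎

For vector-valued functions, put

$$\langle F,G\rangle_n=n^{-1}\sum_iz_i(\mathbf x_i^TF)^Tz_i(\mathbf x_i^TG),\qquad\|F\|_*^2=E\|F\|_n^2.$$

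By (C1), $\|F\|_*^2$ is comparable to the sum of the squared $*$-norms of the components of $F$. Let $\xi_i=z_i(\eta_i+\varepsilon_i)$.

**Lemma 3.** *Let $\sigma\vee n^{-2/7}\le\lambda\le1$. There is an event $\mathcal E\in\mathcal D$ with $P(\mathcal E^c)\le C/n$ on which the following holds. For every unit vector $\mathbf w$ and every $u$, there is a unique $A_u\in\mathcal S^p$ with $\langle A_u,F\rangle_n=\mathbf w^TP_hF(u)$ for all $F\in\mathcal S^p$. It satisfies*

$$\|A_u\|_n^2\le C\{1+\Psi_\lambda(L)\},\qquad\max_i|z_i(\mathbf x_i^TA_u)|^2\le Cn^{34/35}\|A_u\|_n^2.\tag{A.4}$$

*Moreover,*

$$\mathbf w^T\{\hat B(u)-B(u)\}=n^{-1}\sum_iz_i(\mathbf x_i^TA_u)^T\xi_i+R(u),\tag{A.5}$$

*where $|R(u)|\le C\{(\Delta h)^2+n^{-18/35}(1+\|A_u\|_n)\}$. Given $\mathcal D$, the $\xi_i$ are independent and centered, with bounded second moments. Under (C6), their conditional moments of each order are bounded.*

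*Proof.* For $F\in\mathcal S^p$ we have $\|F\|_\infty^2\le CK\|F\|_2^2$. By (A.2),

$$|z_i(\mathbf x_i^TF)|^2\le CK\lambda^{-2}\|F\|_*^2\le Cn^{34/35}\|F\|_*^2.$$

We use the matrix Chernoff inequality [17]. It states that the average of $n$ independent positive semidefinite $d\times d$ matrices, each with mean $I$ and norm at most $Q$, has least eigenvalue below $1/2$ with probability at most $de^{-n/(8Q)}$. Apply it in an orthonormal basis of $(\mathcal S^p,\|\cdot\|_*)$. The event

$$\mathcal E=\{\|F\|_*^2\le2\|F\|_n^2\text{ for all }F\in\mathcal S^p\}$$

then fails with probability at most $CK\exp(-cn^{1/35})\le C/n$. On $\mathcal E$, the representer $A_u$ exists, and Lemma 2(i) gives (A.4).

Let $B_K\in\mathcal S^p$ interpolate $B$ at the knots. The normal equations give

$$\mathbf w^TP_h(\tilde B-B_K)(u)=n^{-1}\sum_iz_i(\mathbf x_i^TA_u)^T\xi_i+\langle A_u,B-B_K\rangle_n.$$

We have $\|B-B_K\|_\infty\le CK^{-2}$. By (A.2), the last term is at most $C\|A_u\|_nK^{-2}/\lambda\le C\|A_u\|_nn^{-18/35}$ in absolute value. The operator $P_h$ is bounded in the supremum norm and reproduces affine functions. Hence $\|P_hB_K-B\|_\infty\le C\{K^{-2}+(\Delta h)^2\}$, which proves (A.5).

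Finally, condition on $\mathcal D$. In the triple case, $\nabla_i$ annihilates affine functions, so (C5) gives

$$\|\nabla_i\eta_i\|_{(2)}\le\Delta^H(a_i^H+a_ib_i^{H-1})\mathbf 1(a_i\le b_i)\le2\Delta^Hv(a_i,b_i).$$

In the pair case the final bound is immediate from (C5). Also $\|\nabla_i\varepsilon_i\|_{(2)}\le4\sigma\le4\lambda$. Thus $\|\xi_i\|_{(2)}\le C$. Under (C6), the same argument applies to higher moments. ∎

The last lemma shows that larger clusters of design points carry no further information, up to constants.

**Lemma 4.** *There are Gaussian laws for $\eta$ and $\varepsilon$ satisfying (C4) and (C5) with the following property. Let $l\ge0$ and $h=2^{-l-1}$. Let $\varphi\in C^3(\mathbb R)$ vanish outside $[t_0-h,t_0+h]$, with $\|\varphi^{(j)}\|_\infty\le Ch^{-j}$ for $0\le j\le3$. Put $\mathbf f=(\varphi(Ms_{im}))_{m\le M}$, and let $\mathbf V$ be the covariance matrix of $(\eta_i(s_{im})+\varepsilon_{im})_{m\le M}$ given the design. Then*

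$$E\,\mathbf f^T\mathbf V^{-1}\mathbf f\le C2^{-l}\mathcal I_l(\sigma).$$

*Proof.* Choose an integer $q$ and an index $\nu$ by

$$(q,\nu)=\begin{cases}(1,H+1/2),&H<1,\\(2,3),&H\ge1,\ M=2,\\(2,H+1/2),&1<H<2,\ M\ge3,\\(H+1,H+3/4),&H\in\{1,2\},\ M\ge3.\end{cases}$$

Let $\eta_0$ be the centered stationary Gaussian process with spectral density $(1+\theta^2)^{-\nu}$. Take $\eta(s)=c_0M^{-H}\eta_0(Ms)$ and $\varepsilon_{im}\sim N(0,\sigma^2)$.

For small $c_0$, (C5) follows by integrating $|e^{i\theta t}-1|^2$ and, if $H>1$, $|e^{i\theta t}-1-i\theta t|^2$ against the spectral density. The matrix $\mathbf V$ is almost surely nonsingular.

Let $\|g\|_\nu^2=\int(1+\theta^2)^\nu|\hat g(\theta)|^2d\theta$, and let $N$ be the number of points $Ms_{im}$ in $[t_0-h,t_0+h]$. Suppose that $g$ agrees with $\varphi$ at all the points $Ms_{im}$. Then

$$\mathbf f^T\mathbf V^{-1}\mathbf f\le C\min\{N/\sigma^2,\ M^{2H}\|g\|_\nu^2\}.\tag{A.6}$$

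The first bound holds because $\mathbf V\succeq\sigma^2I$. The second follows from Fourier inversion and the Cauchy–Schwarz inequality. We may assume $N\ge1$, since otherwise $\mathbf f=0$.

Label the points $Ms_{im}$ as $t_1,t_2,\dots$ by increasing distance from $t_0$. Put $r_j=h\vee(|t_j-t_0|\wedge1)$, with $r_j=1$ for $j>M$. We claim that $g$ can be chosen with

$$\|g\|_\nu^2\le C/U^2,\qquad U^2=(r_2\cdots r_q)^2\,r_{q+1}^{2\nu+1-2q}.\tag{A.7}$$

We use the following scaling bound. If $G$ is supported in $[-1,1]$ and $R\le1$, then $\|G((\cdot-t_0)/R)\|_\nu^2\le C\|G\|_{C^3}^2R^{1-2\nu}$.

Put $R=r_{q+1}$. If $R\le2h$, then $g=\varphi$ satisfies (A.7). Suppose that $R>2h$. Let $Q$ be the polynomial of least degree that interpolates $\varphi$ at those of $t_1,\dots,t_q$ whose distance from $t_0$ is less than $1$. For these points, the divided differences satisfy

$$|[t_1,\dots,t_j]\varphi|\le C/(r_2\cdots r_j).$$

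If $r_j\le2h$, this follows from the bounds on the derivatives of $\varphi$. If $r_j>2h$, then $\varphi(t_j)=0$, and $t_j$ is at distance at least $r_j/2$ from the support of $\varphi$. This proves the bound for $j=2$. For $j=3$, both $[t_1,t_2]\varphi$ and $[t_2,t_3]\varphi$ are $O(1/r_2)$, and their difference is divided by $|t_3-t_1|\ge r_3/2$.

Newton's formula now gives $|Q|\le CR^{q-1}/(r_2\cdots r_q)$ on $[t_0-R,t_0+R]$. Let $\chi$ be smooth, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Then $g(t)=\chi((t-t_0)/R)Q(t)$ agrees with $\varphi$ at every $t_j$, and the scaling bound gives (A.7).

In the first three cases, $U=v(r_2,r_3)$. In the fourth, $U^2=v(r_2,r_3)^2r_{q+1}^{1/2}$. By (A.6) and (A.7),

$$\mathbf f^T\mathbf V^{-1}\mathbf f\le\frac{CN}{\sigma^2+M^{-2H}U^2}.$$

Write $N$ as a sum of $M$ indicators, each of probability at most $Ch/M$. Given that one specified point lies in $[t_0-h,t_0+h]$, the numbers $r_2,r_3,r_4$ are the three smallest truncated distances of the other points. A union bound gives, under this conditioning,

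$$P(r_2\le2^{-k},\ r_3\le2^{-j},\ r_4\le2^{-i})\le C2^{-i-j-k},\qquad0\le i\le j\le k\le l.$$

Decompose the ranges of $r_2,r_3,r_4$ into dyadic intervals and sum. In the fourth case, the extra factor is at most $r_{q+1}^{-1/2}$, and it is absorbed because $\sum_i2^{-i}2^{i/2}<\infty$. We obtain $E\,\mathbf f^T\mathbf V^{-1}\mathbf f\le Ch\sum_{j\le k\le l}\omega_{jk}$, as required. ∎

**Proof of Theorem 1.** *Upper bound.* Truncation does not increase the error, and the event $\mathcal E^c$ contributes $O(1/n)$. By Lemma 3, in every window and for every $u$,

$$E|\hat B(u)-B(u)|^2\le C\Big\{(M2^L)^{-4}+\frac{1+\Psi_\lambda(L)}n\Big\}.$$

Minimizing over $L$ gives $Cr(\lambda)$. By Lemma 1(ii), this is at most $Cr(\sigma)$.

*Lower bound.* First let $\eta$ be a constant $N(0,1)$ random function, let $\varepsilon=0$, and let $B$ be constant. This is a regular parametric model, so $\mathcal R\ge c/n$.

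Next use the laws of Lemma 4, and let only the first component of $B$ be nonzero. Take a compactly supported orthonormal wavelet of class $C^3$ [6]. For $l=0,\dots,L$, let $\psi_{lk}$ be its translates at level $l+\lceil\log_2M\rceil+l_1$ that are supported in $[0,1]$. For a large constant $l_1$, there are at least $cM2^l$ of them, and each $(M2^l)^{-1/2}\psi_{lk}(\cdot/M)$ satisfies the conditions of Lemma 4.

Let the first component of $B$ be

$$\sum_{l\le L}\sum_k\epsilon_{lk}\theta_l\psi_{lk},\qquad\epsilon_{lk}=\pm1,\qquad\theta_l^2=c_1\min\Big\{\frac{(M2^L)^{-4}}{M2^l},\ \frac1{nM\mathcal I_l(\sigma)}\Big\}.$$

Level $l$ contributes at most $C\sqrt{c_1}\,4^{l-L}$ to the supremum norms of this function and of its first two derivatives. Hence (C3) holds for small $c_1$. By Lemma 4, changing one sign gives a Kullback–Leibler divergence of at most $Cn\theta_l^2M\mathcal I_l\le1$.

Assouad's lemma [19] states that in this situation every estimator gets each sign wrong with probability at least $c$, on average over the signs. By orthonormality,

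$$\mathcal R\ge c\sum_{l\le L}M2^l\theta_l^2\ge c\min\{(M2^L)^{-4},\ \Psi_\sigma(L)/n\}.$$

Take the first $L$ for which $\Psi_\sigma(L)/n\ge(M2^L)^{-4}$. If $L=0$, then $r(\sigma)\le C/n$. Otherwise, evaluating at $L-1$ gives $r(\sigma)\le n^{-1}+32(M2^L)^{-4}$. In both cases $\mathcal R\ge cr(\sigma)$. Lemma 1(i) completes the proof. ∎

**Proof of Theorem 2.** Apply Lemma 3 to each triple, with $\mathbf x_i$ replaced by $1$. We work on the intersection of the two events it provides. By Lemma 1(iii), $\Psi_\lambda(L)\le C$.

Fix $s,t$, and let $A_s^{(1)}$ and $A_t^{(2)}$ be the representers. Put $\alpha_i=z_i^{(1)}(A_s^{(1)})$ and $\beta_i=z_i^{(2)}(A_t^{(2)})$. Then $n^{-1}\sum_i|\alpha_i|^2\le C$ and $n^{-1}\sum_i|\beta_i|^2\le C$, and

$$\hat y_i^{(1)}(s)=\alpha_i^Tz_i^{(1)}(y_i),\qquad\hat y_i^{(2)}(t)=\beta_i^Tz_i^{(2)}(y_i).$$

Let $T$ be the first term of (2.2), and condition on the design points only. The vectors $z_i^{(r)}(y_i)$ have bounded fourth moments, so the conditional variance of $T$ is at most $Cn^{-2}\sum_i|\alpha_i|^2|\beta_i|^2$. The two arrays of triples are independent, and each is exchangeable. Hence this bound has expectation $O(1/n)$.

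Let $Y=\mathbf x^TB+\eta$ be an independent generic curve. The conditional mean of $T$ is $n^{-1}\sum_i\mu_{ii}$, where

$$\mu_{ij}=E_Y\big[\alpha_i^Tz_i^{(1)}(Y)\,\beta_j^Tz_j^{(2)}(Y)\big],\qquad|\mu_{ij}|\le C|\alpha_i||\beta_j|.$$

Permuting the second triples by an independent uniform permutation $\varpi$ leaves the joint law of the design unchanged. Given the array, $n^{-1}\sum_i\mu_{i\varpi(i)}$ has mean $\bar\mu=n^{-2}\sum_{i,j}\mu_{ij}$. By Hoeffding's formula [11], its variance is at most $n^{-2}(n-1)^{-1}\sum_{i,j}\mu_{ij}^2\le C/n$. Thus $T-\bar\mu$ has mean square $O(1/n)$ on our event.

Finally, $\bar\mu=E_Y[\langle A_s^{(1)},Y\rangle_n\langle A_t^{(2)},Y\rangle_n]$, where each inner product uses its own triples. The bias calculation of Lemma 3 applies to $Y$ in mean square, by (C3) and (C5) with $H=2$. It gives

$$\|\langle A_s^{(1)},Y\rangle_n-Y(s)\|_{(2)}\le C(h^2+K^{-2}/\lambda)\le Cn^{-1/2},$$

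and likewise for the second factor. Hence

$$\bar\mu=B(s)^T\Omega_XB(t)+\Sigma_\eta(s,t)+O(n^{-1/2}).$$

All these bounds are uniform in $(s,t)$. Lemma 3 gives $\|\hat B-B\|_2=O_p(n^{-1/2})$, and $\hat\Omega_X-\Omega_X=O_p(n^{-1/2})$. Integrating over $(s,t)$ proves the first claim.

Eigenvalues move by at most the operator norm of a perturbation. The eigenfunction of a simple eigenvalue moves by at most a constant times that norm divided by the spectral gap [2]. This proves the second claim. ∎

**Proof of Theorem 3.** Work on $\mathcal E$. Define the vector process $Z_n$ by

$$\mathbf w^TZ_n(u)=n^{-1/2}\sum_iz_i(\mathbf x_i^TA_u)^T\xi_i.$$

By Lemmas 2(ii) and 3,

$$\|A_u\|_n\le C,\qquad\|A_u-A_{u'}\|_n\le C|u-u'|^{\gamma/2},\tag{A.8}$$

and $\|\sqrt n(\hat B-B)-Z_n\|_\infty\le C(n^{1/2-2\kappa'}+n^{-1/70})\to0$.

Let $\Gamma_n$ be the centered Gaussian law with the conditional covariance function of $Z_n$. By (A.8) and Kolmogorov's criterion, these laws lie in a fixed weakly compact set. Off $\mathcal E$, take any member of that set.

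Consider any sequence of values of the covariates and design points in $\mathcal E$. By the Arzelà–Ascoli theorem, every subsequence has a further subsequence along which the covariance functions converge uniformly. It suffices to prove convergence to the corresponding Gaussian law along such a subsequence.

For independent centered variables, $\|\sum_iX_i\|_{(q)}^2\le C_q\sum_i\|X_i\|_{(q)}^2$ for $q\ge2$. Hence (A.8) gives, conditionally,

$$\|Z_n(u)-Z_n(u')\|_{(q)}\le C_q|u-u'|^{\gamma/2}.$$

Taking $q>2/\gamma$ proves tightness. By (A.4),

$$n^{-2}\sum_i|z_i(\mathbf x_i^TA_u)|^4\le Cn^{-1/35}.\tag{A.9}$$

Lyapunov's theorem then gives convergence of the finite-dimensional distributions. This proves the first statement in (i), and with it $\|\hat B-B\|_\infty=O_p(n^{-1/2})$.

Let $G^\circ$ be defined as $Z_n$, with $\zeta_i\xi_i$ in place of $\xi_i$. It satisfies the same moment bounds. By Markov's inequality, it is asymptotically equicontinuous given the data and the errors, in probability. Under this conditioning it is Gaussian. By (A.9) and Chebyshev's inequality, its covariance differs from that of $\Gamma_n$ by $o_p(1)$ at each pair of points. Thus its conditional law approaches $\Gamma_n$.

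The process $G^*$ is obtained from $G^\circ$ by replacing $\xi_i$ with $z_i(\hat r_i)$. By (A.2),

$$\max_i|z_i(\hat r_i)-\xi_i|\le C\|\hat B-B\|_\infty/\lambda=o_p(1).$$

So $G^*-G^\circ$ is conditionally Gaussian, with standard deviation $o_p(1)$ and with increments of standard deviation $o_p(1)|u-u'|^{\gamma/2}$, uniformly. Its supremum tends to zero in probability. This proves (i).

For (ii), choose $u_0$ with $\Sigma_\eta(u_0,u_0)>0$. Put $g=\Sigma_\eta(\cdot,u_0)$ and $W=n^{-1/2}\sum_i\mathbf w^T\mathbf x_i\,\eta_i(u_0)$. By (C5), the spline interpolant $g_K$ satisfies $\|g-g_K\|_\infty\le CK^{-H}$. Therefore

$$\operatorname{Cov}\{\mathbf w^TZ_n(u_0),W\mid\mathcal D\}=\langle A_{u_0},\mathbf wg\rangle_n=P_hg_K(u_0)+O(K^{-H}/\lambda)\to\Sigma_\eta(u_0,u_0).$$

Since $\operatorname{Var}(W\mid\mathcal D)\le C$, we get $\operatorname{Var}\{\mathbf w^TZ_n(u_0)\mid\mathcal D\}\ge c$ for large $n$.

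The norm of a nonzero centered Gaussian element of a separable Banach space has a continuous distribution function [18]. This applies to the supremum and $L^2$ norms of $\mathbf w^TG$, for $G$ distributed according to any limit of the laws $\Gamma_n$. By compactness, the approximations in (i) therefore hold in Kolmogorov distance for both norms.

The coverage of the band and the level of the test follow. The bootstrap quantiles are $O_p(1)$ by tightness, which gives the statements on width and power. ∎
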